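\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{maincor}{Corollary \ref{cor:free}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rZ}{\widetilde{\mathbb{Z}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\lot}{\otimes^{\mathbf{L}}_{\Lambda}}

\begin{document}

\title{An explicit Breen--Deligne resolution via abelian functor calculus}
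\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every abelian group $A$ has a functorial resolution by finite direct sums of the free abelian groups $\Z[A^r]$. This theorem of Breen and Deligne is a basic tool for computing extensions of abelian sheaves, but formulas for such a resolution have been available only in low degrees. In this paper, we give formulas in every degree, for a resolution whose $n$th term is $\Z[A^{2^n}]$. We start from the linearization of $\Z[-]$ in abelian functor calculus and twist its differential by chains obtained by reindexing iterated cross effects. Each prime contributes one family of chains, and the Chinese remainder theorem assembles the families over $\Z$. Exactness follows from the known Mac Lane homology groups of $\Z$ and a count of labelled plane trees.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

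\section{Introduction}

\subsection{Functorial resolutions}

An abelian group $A$ is generated by its elements, subject to its addition table. That is, the formula $[a,b]\mapsto[a+b]-[a]-[b]$ defines an exact sequence
\[ \Z[A^2]\longrightarrow \Z[A]\longrightarrow A\longrightarrow 0. \]
The associative and commutative laws extend it by a term $\Z[A^3]\oplus\Z[A^2]$. A \emph{Breen--Deligne resolution} is a resolution of $A$, functorial in $A$, in which every term is a finite direct sum of functors $\Z[A^r]$. By the Yoneda lemma, the components of its differentials are finite linear combinations of integer matrices. The same formulas therefore resolve any abelian sheaf, and so reduce the computation of Ext groups to sheaf cohomology.

The existence of such a resolution was proven by Deligne in an unpublished letter, following work of Eilenberg and Mac Lane \cite{EM} and of Breen \cite{Breen}. A proof appears in Scholze's lectures on his work with Clausen \cite[Appendix to Lecture IV]{Scholze}, and Djament and Touz\'e \cite{DT} establish more general finiteness theorems for polynomial functors. These arguments use homological finiteness and do not supply the differentials. As Scholze points out in \cite[Lecture IV]{Scholze}, the resolution is not explicit.

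Three explicit substitutes are in use, and each gives up part of the definition. Partial resolutions, such as those in \cite{BBM,RR}, stop after a few terms. Mac Lane's resolution \cite{MacLane} is exact in all degrees, but its terms are infinite direct sums. The cubical construction of \cite{EM} has finite terms but is not exact. A version of it took the place of the Breen--Deligne resolution in the Liquid Tensor Experiment \cite{CT}. To our knowledge, the problem of writing down a complete Breen--Deligne resolution has remained open. We solve it here.

\subsection{Resolutions from abelian functor calculus}

Our approach draws on the work of Bauer, Johnson, Osborne, Riehl, and Tebbe \cite{BJORT} on the functor calculus of Johnson and McCarthy \cite{JM:Deriving}. They model the linearization $D_1F$ of a functor $F$ by a specific complex of iterated second cross effects, which is additive up to chain homotopy \cite[\S5]{BJORT}. The reindexing used below resembles a construction of theirs: they index the variables of an iterated derivative by the vertices of a cube, and obtain higher order operators by reindexing along maps of finite sets \cite[\S8]{BJORT}.

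We take $F=\Z[-]$ and write $L=D_1F$. The group $L_j(A)$ is a summand of $\Z[A^{2^j}]$, and $L(A)$ is a module over the differential graded ring $\Lambda=L(\Z)$. By reindexing the powers of elements of $\Lambda_1$, we define elements
\[ a_n\in\Lambda_{2n-1}\qquad\text{and}\qquad b_n\in\Lambda_{2n-2}\qquad(n\geq1). \]
They are given by finite sums in Definition \ref{def:ab}, which involves no choices.

\begin{mainthm}
Let $e_m$ be a symbol of degree $m$. For every abelian group $A$, the graded group $C(A)=\bigoplus_{m\geq0}e_mL(A)$, with the differential
\begin{align*}
D(e_{2n}q)&=e_{2n}\,dq+n\,e_{2n-1}\,q-\sum_{i=1}^n\binom ni e_{2n-2i}\,a_iq,\\
D(e_{2n+1}q)&=-e_{2n+1}\,dq+\sum_{i=1}^n\binom ni e_{2n+1-2i}\,a_iq+\sum_{i=0}^n\binom ni e_{2n-2i}\,b_{i+1}q,
\end{align*}
is a resolution of $A$, functorial in $A$.
\end{mainthm}

Adding an explicit contractible complex gives a Breen--Deligne resolution with one summand in each degree.

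\begin{maincor}
The formulas of Definition \ref{def:free} give a functorial resolution
\[ \cdots\to\Z[A^{2^n}]\to\cdots\to\Z[A^8]\to\Z[A^4]\to\Z[A^2]\to\Z[A]\to A\to0 \]
whose first differential is $[a,b]\mapsto[a+b]-[a]-[b]$.
\end{maincor}

We also give a formula for the homotopy that expresses the additivity of $C$, and a shorter differential that is valid after localizing at a prime.

\subsection{A topological context for the construction}

Beyond standard homological algebra, we use one earlier result: the computation of the Mac Lane homology groups of $\Z$, stated as Theorem \ref{thm:HML}. Several ideas from topology also guided the construction, although the proofs do not depend on them.

Mahowald and Hopkins described Eilenberg--Mac Lane spectra as Thom spectra of double loop maps. This description and its use in topological Hochschild homology \cite{BCS} suggest that, at each prime, all the necessary corrections to $L$ should come from a single chain of degree one. The term $n\,e_{2n-1}$ is the differential in Krause and Nikolaus's computation of the topological Hochschild homology of $\Z_p$ \cite{KN}. Our reindexing operation is modelled on the braces of Gerstenhaber and Voronov \cite{GV}, written as words in the manner of \cite{BF,MS}. The cocycle in the appendix is a chain level form of Steenrod's reduced power.

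The passage from a single prime to the integers rests on an elementary observation. The condition that the $a_n$ must satisfy depends only on the residue of each $a_n$ modulo $n$.

\subsection{Organization of the paper}

In section 2, we describe $L$ and its products. Section 3 constructs the elements $a_n$ and $b_n$, and section 4 uses them to build $C$. We prove exactness in section 5. In section 6, we derive Corollary \ref{cor:free} and the other consequences. One computation needed in section 5 is carried out in Appendix A.

\subsection*{Conventions}

Differentials lower degree by one, and ``dg'' means differential graded. The letters $p$ and $\ell$ denote primes. We write $\underline n=\{1,\dots,n\}$, and $2^S$ for the set of functions $S\to\{0,1\}$. For an abelian group $B$, we let $\rZ[B]$ be the quotient of $\Z[B]$ by the relation $[0]=0$. The map $[b]\mapsto[b]-[0]$ gives a natural splitting $\Z[B]\cong\Z\cdot[0]\oplus\rZ[B]$.

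\section{The linearization of the free abelian group functor}

The complex $L$ is classical. We describe it in a form that allows arbitrary maps between the sets of directions of cubes, since the next section needs maps that do not preserve order.

\begin{defn}
Let $S$ be a finite set. An \emph{$S$-cube} in $A$ is a function $c\colon2^S\to A$. For $s\in S$ and $\nu\in\{0,1\}$, let $\pi_{s,\nu}c$ be the cube that agrees with $c$ at the vertices $v$ with $v(s)=\nu$ and vanishes at the others. Extend $\pi_{s,\nu}$ linearly to $\rZ[A^{2^S}]$, and set
\[ L_S(A)=\bigcap_{s,\nu}\ker\pi_{s,\nu}\subseteq\rZ[A^{2^S}]. \]
We write $L_n(A)$ when $S=\underline n$. In particular, $L_0(A)=\rZ[A]$.
\end{defn}

Put $\pi_{s,*}=1-\pi_{s,0}-\pi_{s,1}$. A word $f\in\{0,1,*\}^n$ specifies a face of the $n$-cube, whose dimension $|f|$ is the number of stars in $f$.

\begin{lem}\label{lem:faces}
There is a natural decomposition
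\[ \rZ[A^{2^n}]\cong\bigoplus_{f\in\{0,1,*\}^n}L_{|f|}(A). \]
The summand indexed by $f$ is the image of $\prod_i\pi_{i,f_i}$. It is included by placing cubes on the face $f$ and extending by zero.
\end{lem}

\begin{proof}
The operators $\pi_{i,\nu}$ are commuting idempotents, and $\pi_{i,0}\pi_{i,1}=0$ because $[0]=0$. So the products $\prod_i\pi_{i,f_i}$ are orthogonal idempotents with sum $1$. The factors with $f_i\neq*$ project onto the span of the cubes supported on $f$. The other factors project that span onto $L_{|f|}(A)$.
\end{proof}

For a function $w\colon T\to S$, the \emph{reindexing} of an $S$-cube $c$ is the $T$-cube
\[ (w^*c)(v')=\sum_{v\in2^S,\ v\circ w=v'}c(v). \]
We have $(ww')^*=w'^*w^*$ and $\pi_{t,\nu}w^*=w^*\pi_{w(t),\nu}$. Hence $w^*$ carries $L_S(A)$ to $L_T(A)$.

The \emph{product} of an $S$-cube $c$ in $\Z$ and a $T$-cube $c'$ in $A$ is the $(S\sqcup T)$-cube $(v,v')\mapsto c(v)c'(v')$. It induces associative pairings
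\[ L_m(\Z)\otimes L_n(A)\to L_{m+n}(A) \]
with unit $[1]$, in which the directions of the first factor are listed first. These satisfy
\begin{equation}\label{eq:product}
(w\sqcup w')^*(qq')=(w^*q)(w'^*q').
\end{equation}

\begin{defn}
Let $\iota_i\colon\underline{n-1}\to\underline n$ be the increasing injection that omits $i$. The complex $L(A)$ has terms $L_n(A)$ and differential
\[ d=\sum_{i=1}^n(-1)^{i-1}\iota_i^*. \]
We write $\Lambda=L(\Z)$.
\end{defn}

By \eqref{eq:product}, $\Lambda$ is a dg ring and $L(A)$ is a left dg $\Lambda$-module, naturally in $A$.

\begin{ex}\label{ex:xp}
The group $L_1(A)$ is spanned by the elements
\[ \langle a,b\rangle=[a,b]-[a,0]-[0,b], \]
and $d\langle a,b\rangle=[a+b]-[a]-[b]$. So the augmentation $\epsilon[a]=a$ identifies $H_0L(A)$ with $A$. In particular, $\epsilon\colon\Lambda\to\Z$ is a map of dg rings which is bijective on $H_0$. For each prime $p$, we set
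\[ x_p=\sum_{i=1}^{p-1}\langle i,1\rangle\in\Lambda_1,\qquad\text{so that}\qquad dx_p=[p]-p[1]. \]
\end{ex}

\begin{rmk}\label{rmk:Q}
For a reduced functor $F$, let $C_2F(A)$ be the kernel of the map $F(A\oplus A)\to F(A)\oplus F(A)$ induced by the projections. Then $L_n=C_2^{\,n}\rZ[-]$, and the maps $\iota_i^*$ come from the counit of the comonad $C_2$. Thus $L$ is the linearization of \cite[Definition 5.1]{BJORT}.

Mac Lane's cubical construction $Q(A)$ is obtained from the groups $\rZ[A^{2^n}]$ by dividing out two kinds of cubes: those supported on a proper face, and those supported on a diagonal $v(i)=v(i+1)$. By Lemma \ref{lem:faces}, dividing out the first kind leaves $L_n(A)$. The second kind then span the degenerate subcomplex of the simplicial abelian group $L_{\bullet+1}(A)$, which is acyclic. Up to the sign convention for $d$, we therefore have a quasi-isomorphism of dg rings $\Lambda\to Q(\Z)$. See also \cite{JM:Linearization}.
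\end{rmk}

The Mac Lane homology of $\Z$ is the Hochschild homology of $Q(\Z)$ with coefficients in $\Z$. By Remark \ref{rmk:Q}, it is $\Tor^\Lambda_*(\Z,\Z)$. The following theorem combines B\"okstedt's calculation \cite{Bokstedt} with the comparison theorem of Pirashvili and Waldhausen \cite{PW}. An algebraic computation is due to Franjou and Pirashvili \cite{FP}; see also \cite[Chapter 13]{Loday}.

\begin{thm}\label{thm:HML}
We have $\Tor^\Lambda_0(\Z,\Z)\cong\Z$ and, for $n\geq1$,
\[ \Tor^\Lambda_{2n-1}(\Z,\Z)\cong\Z/n\qquad\text{and}\qquad\Tor^\Lambda_{2n}(\Z,\Z)=0. \]
\end{thm}

We will also need the linearity of $D_1$ \cite[Lemma 5.6]{BJORT}, in a form that respects the action of $\Lambda$. Identify an $n$-cube in $A^2$ with an $(n+1)$-cube in $A$, using the last direction for the two coordinates. Let $\mathrm{pr}_0,\mathrm{pr}_1\colon A^2\to A$ be the projections.

\begin{lem}\label{lem:linear}
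The maps $h=(-1)^n\pi_{n+1,*}\colon L_n(A^2)\to L_{n+1}(A)$ satisfy
\[ dh+hd=L(\mathrm{pr}_0+\mathrm{pr}_1)-L(\mathrm{pr}_0)-L(\mathrm{pr}_1), \]
and $h(rq)=(-1)^{|r|}r\,h(q)$ for homogeneous $r\in\Lambda$. If $A$ is free with basis $B$, then the natural map $\bigoplus_B\Lambda\to L(A)$ is a quasi-isomorphism of dg $\Lambda$-modules.
\end{lem}

\begin{proof}
The first $n$ terms of $dh$ cancel $hd$. The last term is $\iota_{n+1}^*(1-\pi_{n+1,0}-\pi_{n+1,1})$, which is the right-hand side. The second identity holds because multiplication by $r$ does not involve the last direction.

By the first identity, each functor $H_iL$ is additive. It also preserves filtered colimits, so it preserves all direct sums. This proves the last assertion.
\end{proof}

\section{Reindexed powers and a quadratic identity}

In this section we construct the coefficients of the differential. We first prove an identity between words and transfer it to $\Lambda$ by reindexing. We then combine the results for different primes.

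Let $W_n$ be the free associative ring on letters $y_1,\dots,y_n$ of degree $1$. We make it a dg ring by setting $dy_i=1$. Let $R_n\colon W_n\to W_{n+1}$ be the derivation of degree $2$ given by
\[ R_n(y_i)=y_iy_{n+1}y_i+y_i^3. \]
Since its degree is even, the Leibniz rule for $R_n$ has no signs.

\begin{defn}
Define $\theta_n\in W_n$, of degree $2n-1$, by
\[ \theta_n=R_{n-1}\cdots R_2R_1(y_1). \]
For a nonempty subset $I\subseteq\underline n$, let $\theta_I\in W_n$ be the element $\theta_{|I|}$ written in the letters indexed by $I$, taken in increasing order.
\end{defn}

For instance, $\theta_1=y_1$ and $\theta_2=y_1y_2y_1+y_1^3$.

\begin{lem}\label{lem:words}
For $n\geq2$, we have $d\theta_n=\sum\theta_I\theta_J$, summed over the ordered pairs $(I,J)$ of nonempty complementary subsets of $\underline n$.
\end{lem}

\begin{proof}
Write $y=y_{n+1}$. For $i\leq n$, we have $R_n(dy_i)=R_n(1)=0$ and
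\[ dR_n(y_i)=(yy_i-y_i^2+y_iy)+y_i^2=yy_i+y_iy. \]
So the odd derivations $dR_n-R_nd$ and $z\mapsto yz-(-1)^{|z|}zy$ agree on generators, and hence on $W_n$. It follows that
\[ d\theta_{n+1}=R_n(d\theta_n)+y\theta_n+\theta_ny. \]
For $n=1$ the first term vanishes, and we obtain the formula for $d\theta_2$.

For $n\geq2$, use induction and the equation $R_n\theta_I=\theta_{I\cup\{n+1\}}$. The first term contributes the pairs in which neither subset is $\{n+1\}$. The last two terms contribute the remaining pairs.
\end{proof}

A word $y_{w(1)}\cdots y_{w(m)}$ in $W_n$ is the same as a function $w\colon\underline m\to\underline n$, so it can be used to reindex.

\begin{defn}
For $x\in\Lambda_1$, let $\mathrm{ev}_x\colon W_n\to\Lambda$ be the linear map that sends a word $w$ to $w^*(x^n)$. The \emph{$n$th reindexed power} of $x$ is
\[ \theta_n(x)=\mathrm{ev}_x(\theta_n)\in\Lambda_{2n-1}. \]
\end{defn}

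\begin{prop}\label{prop:quadratic}
For $x\in\Lambda_1$ and $n\geq2$,
\[ d\theta_n(x)=\sum_{i=1}^{n-1}\binom ni\theta_i(x)\,\theta_{n-i}(x). \]
\end{prop}

\begin{proof}
The word $w\circ\iota_i$ is obtained from $w$ by deleting its $i$th letter, so $\mathrm{ev}_x$ is a chain map. Since multiplication in $\Z$ is commutative, $\sigma^*(x^n)=x^n$ for every permutation $\sigma$ of $\underline n$.

Let $I$ and $J$ be nonempty complementary subsets, with $|I|=i$. Let $\sigma$ be the permutation that lists $I$ and then $J$, each in increasing order. The words of $\theta_I\theta_J$ are the functions $\sigma\circ(w\sqcup w')$, where $w$ and $w'$ run over the words of $\theta_i$ and $\theta_{n-i}$ with their multiplicities. By \eqref{eq:product}, $\mathrm{ev}_x(\theta_I\theta_J)=\theta_i(x)\theta_{n-i}(x)$. Now apply Lemma \ref{lem:words}.
\end{proof}

For a prime $p$ and $n\geq1$, write $n=p^km$ with $p\nmid m$. Let $\kappa_{n,p}$ be the least non-negative integer such that
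\[ \kappa_{n,p}\equiv1\pmod{p^k}\qquad\text{and}\qquad\kappa_{n,p}\equiv0\pmod m. \]
Thus $\kappa_{n,p}=0$ if $p\nmid n$. For fixed $n$, these integers are orthogonal idempotents modulo $n$. If $g$ divides $n$, then $\kappa_{n,p}\equiv\kappa_{g,p}\pmod g$.

\begin{defn}\label{def:ab}
With $x_p$ as in Example \ref{ex:xp} and $\delta_{p\ell}$ the Kronecker symbol, set
\begin{align*}
a_n&=\sum_p\kappa_{n,p}\,\theta_n(x_p),\\
b_n&=\sum_{i=1}^{n-1}\sum_{p,\ell}\frac1n\binom ni\bigl(\delta_{p\ell}\kappa_{n,p}-\kappa_{i,p}\kappa_{n-i,\ell}\bigr)\,\theta_i(x_p)\,\theta_{n-i}(x_\ell).
\end{align*}
Only primes that are at most $n$ contribute to these sums.
\end{defn}

\begin{lem}\label{lem:ab}
Every coefficient in the formula for $b_n$ is an integer. For all $n\geq1$,
\[ da_n-\sum_{i=1}^{n-1}\binom nia_ia_{n-i}=n\,b_n. \]
\end{lem}

\begin{proof}
Let $g=\gcd(n,i)$. The number $\frac1n\binom ni$ becomes an integer when multiplied by $n$. It also becomes an integer when multiplied by $i$, since $\frac in\binom ni=\binom{n-1}{i-1}$. So $\frac gn\binom ni$ is an integer. Since $g$ divides $n$, $i$, and $n-i$, we have
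\[ \delta_{p\ell}\kappa_{n,p}-\kappa_{i,p}\kappa_{n-i,\ell}\equiv\delta_{p\ell}\kappa_{g,p}-\kappa_{g,p}\kappa_{g,\ell}\equiv0\pmod g. \]
This proves integrality. The identity follows from Proposition \ref{prop:quadratic} when $n\geq2$, and from $a_1=b_1=0$ when $n=1$.
\end{proof}

\begin{ex}\label{ex:ab}
For every prime $p$ we have $a_p=\theta_p(x_p)$. The first values of $b_n$ are
\[ b_1=0,\qquad b_2=x_2^2,\qquad b_3=x_3\,\theta_2(x_3)+\theta_2(x_3)\,x_3. \]
\end{ex}

\section{A twisted differential}\label{sec:complex}

We now show that the identity of Lemma \ref{lem:ab} makes $C(A)$ a chain complex. The verification is shortest when the binomial coefficients are regarded as coming from derivatives of polynomials.

Let $M=L(A)[u]$, where $u$ has degree $2$. The differential $d$ and the ring $\Lambda$ act on coefficients. Define $\partial^{[i]}(qu^n)=\binom niqu^{n-i}$, and write $\partial=\partial^{[1]}$. These operators commute with $d$ and with $\Lambda$, and
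\begin{equation}\label{eq:divided}
\partial^{[i]}\partial^{[j]}=\binom{i+j}i\partial^{[i+j]}.
\end{equation}
The group $M$ is torsion-free, and $\partial$ is surjective on $M\otimes\mathbb Q$. We may therefore \emph{cancel} $\partial$: an additive operator $T$ on $M$ with $T\partial=0$ is zero.

Define operators of degrees $-1$ and $0$ by
\[ d_a=d-\sum_{i\geq1}a_i\partial^{[i]}\qquad\text{and}\qquad\beta=\sum_{i\geq1}b_i\partial^{[i-1]}. \]
Both sums are finite on each element of $M$.

\begin{defn}\label{def:C}
Let $C_m(A)=M_m\oplus M_{m-1}$, and let
\[ D(z,z')=(d_az+\beta z',\ \partial z-d_az'). \]
For $q\in L(A)$, write $e_{2n}q=(qu^n,0)$ and $e_{2n+1}q=(0,qu^n)$. The augmentation is $\epsilon\colon C_0(A)=e_0L_0(A)\to A$.
\end{defn}

Expanding this definition gives the formulas in the introduction. Since $b_1=0$, we have $\epsilon D=0$.

\begin{lem}\label{lem:square}
We have $d_a^2=-\beta\partial$ and $d_a\beta=\beta d_a$. Consequently, $D^2=0$.
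\end{lem}

\begin{proof}
The elements $a_i$ have odd degree. So the Leibniz rule, \eqref{eq:divided}, and Lemma \ref{lem:ab} give
\[ d_a^2=-\sum_{n\geq1}\Bigl(da_n-\sum_{i=1}^{n-1}\binom nia_ia_{n-i}\Bigr)\partial^{[n]}=-\sum_{n\geq1}nb_n\partial^{[n]}=-\beta\partial. \]
The operator $d_a$ commutes with $d_a^2$ and with $\partial$. Hence $(d_a\beta-\beta d_a)\partial=0$, and we cancel $\partial$. Finally,
\[ D^2(z,z')=\bigl((d_a^2+\beta\partial)z+(d_a\beta-\beta d_a)z',\ (\partial d_a-d_a\partial)z+(\partial\beta+d_a^2)z'\bigr)=0.\qedhere \]
\end{proof}

\begin{ex}\label{ex:low}
By Example \ref{ex:ab}, the first formulas are
\begin{align*}
D(e_1q)&=-e_1\,dq, & D(e_3q)&=-e_3\,dq+e_0\,x_2^2q,\\
D(e_2q)&=e_2\,dq+e_1q, & D(e_4q)&=e_4\,dq+2e_3q-e_0\,\theta_2(x_2)q.
\end{align*}
Thus $e_1L(A)\oplus e_2L(A)$ is a contractible subcomplex. The boundary of $e_3[a]$ is the component in $L_2(A)$ of the square whose four entries equal $a$.
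\end{ex}

We can now state our main result, which is proven in the next section.

\begin{thm}\label{thm:main}
For every abelian group $A$, the augmentation $\epsilon\colon C(A)\to A$ is a quasi-isomorphism.
\end{thm}

\section{Exactness}

Linearity will reduce Theorem \ref{thm:main} to the case $A=\Z$. In that case we compare $C(\Z)$ with Theorem \ref{thm:HML}, first for the groups $\Z/p$ and then for the groups $\Z/n$ with $n$ composite.

By Proposition \ref{prop:quadratic}, $d\theta_p(x_p)$ is divisible by $p$. Since $\Lambda$ is torsion-free, the element
\[ \zeta_p=\tfrac1p\,d\theta_p(x_p)\in\Lambda_{2p-2} \]
is a cycle. The following proposition is proven in Appendix \ref{app}.

\begin{prop}\label{prop:nonzero}
The class of $\zeta_p$ in $H_{2p-2}(\Lambda)$ has order exactly $p$.
\end{prop}

Write $P=C(\Z)$. This is a right dg $\Lambda$-module with basis $e_0,e_1,\dots$. It is semifree, since $D(e_m)$ involves only basis elements of smaller index. Moreover,
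\[ C(A)\cong P\otimes_\Lambda L(A). \]
The augmentation of $\Lambda$ kills every $a_i$ and $b_i$. So $K=P\otimes_\Lambda\Z$ is the complex with basis $e_m$ and differential
\[ e_{2n}\mapsto n\,e_{2n-1},\qquad e_{2n+1}\mapsto0. \]
Its homology groups are abstractly isomorphic to those of Theorem \ref{thm:HML}. We must show that the $\Lambda$-linear map $\epsilon\colon P\to\Z$ induces such an isomorphism. We use the following standard fact.

\begin{lem}\label{lem:hurewicz}
Let $N$ be a right dg $\Lambda$-module with $H_i(N)=0$ for $i<j$. Then the natural map $H_j(N)\to H_j(N\lot\Z)$ is bijective.
\end{lem}

\begin{proof}
Since $\Lambda$ is non-negatively graded, we may replace $N$ by a semifree module concentrated in degrees at least $j$. Right exactness of the tensor product then gives $H_j(N\otimes_\Lambda\Z)=H_j(N)\otimes_{H_0\Lambda}\Z$, and $H_0\Lambda=\Z$.
\end{proof}

\begin{lem}\label{lem:prime}
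For each prime $p$, the map $\epsilon_*\colon H_{2p-1}(K)\to\Tor^\Lambda_{2p-1}(\Z,\Z)$ is bijective.
\end{lem}

\begin{proof}
Both groups have order $p$, so it suffices to show that $\epsilon_*$ is not zero.

Let $N$ be the cone of $\Lambda\to\Z$. The connecting map identifies $H_{2p-1}(N)$ with $H_{2p-2}(\Lambda)$. The group $H_j(N\lot\Z)$ is $\Tor_j^\Lambda(\Z,\Z)$ for $j>0$, and is zero otherwise. By Theorem \ref{thm:HML}, its localization at $p$ vanishes for $j<2p-1$. Apply Lemma \ref{lem:hurewicz} to $N\otimes\Z_{(p)}$ for $j=0,1,\dots,2p-1$ in turn. We find that
\[ \eta\colon H_{2p-2}(\Lambda)\cong H_{2p-1}(N)\longrightarrow\Tor^\Lambda_{2p-1}(\Z,\Z) \]
is bijective after localizing at $p$. By Proposition \ref{prop:nonzero}, $\eta[\zeta_p]\neq0$.

The map $\Lambda\to\Z$ factors as $\Lambda=e_0\Lambda\subseteq P\to\Z$. Passing to cones and applying $-\lot\Z$ gives a commutative square whose top arrow is the connecting map:
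\[
\begin{tikzcd}
H_{2p-1}(P/e_0\Lambda)\arrow[r]\arrow[d] & H_{2p-2}(\Lambda)\arrow[d,"\eta"]\\
H_{2p-1}(K)\arrow[r,"\epsilon_*"] & \Tor^\Lambda_{2p-1}(\Z,\Z).
\end{tikzcd}
\]
It remains to show that $[\zeta_p]$ lies in the image of the top arrow. Consider the integral chain
\[ \xi=e_{2p-1}-\sum_{i=1}^{p-1}\frac1p\binom pi e_{2p-2i}\,a_i\in P. \]
Then $D(e_{2p})=p\xi-e_0a_p$. Applying $D$ gives $p\,D\xi=e_0\,da_p=p\,e_0\zeta_p$. Since $P$ is torsion-free, $D\xi=e_0\zeta_p$, as required.
\end{proof}

For composite $n$ no further calculation in $\Lambda$ is needed. The operators $\partial^{[i]}$ carry the result over from smaller values of $n$.

\begin{prop}\label{prop:Z}
The map $\epsilon\colon P\to\Z$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We first show that the map
\[ \epsilon^*\colon\Ext^m_\Lambda(\Z,\Z)\longrightarrow H^m\Hom_\Lambda(P,\Z)=H^m\Hom_\Z(K,\Z) \]
is bijective for all $m$. For any right dg $\Lambda$-module $N$, adjunction gives
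\begin{equation}\label{eq:adjunction}
\RHom_\Lambda(N,\Z)\simeq\RHom_\Z(N\lot\Z,\Z).
\end{equation}
By universal coefficients, the source and target of $\epsilon^*$ are both $\Z$ for $m=0$, both cyclic of order $n$ for $m=2n>0$, and both zero otherwise. In degree zero, $\epsilon^*$ sends the identity to the generator $\epsilon$.

Let $\partial^{[n]}$ act on both components in Definition \ref{def:C}. This gives a $\Lambda$-linear chain endomorphism of $P$ of degree $-2n$. The cocycle $\epsilon\partial^{[n]}$ is dual to $e_{2n}$, so its class $\gamma_n$ generates the target of $\epsilon^*$ in degree $2n$. It suffices to find, for each $n\geq1$, a class $t_n$ with $\epsilon^*t_n=\gamma_n$.

We argue by induction on $n$. Take $t_1=0$. When $n$ is prime, $t_n$ exists by Lemma \ref{lem:prime} and the naturality of the universal coefficient sequence. Now let $n$ be composite. For $0<i<n$, we have $t_i\epsilon=\epsilon\partial^{[i]}$ in the derived category of $\Lambda$. Hence \eqref{eq:divided} gives
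\begin{equation}\label{eq:yoneda}
\epsilon^*(t_it_{n-i})=t_i\,\epsilon\,\partial^{[n-i]}=\epsilon\,\partial^{[i]}\partial^{[n-i]}=\binom ni\gamma_n.
\end{equation}
If $n$ is not a prime power, these binomial coefficients have greatest common divisor $1$. So $\gamma_n$ lies in the image of $\epsilon^*$.

Suppose instead that $n=p^k$ with $k\geq2$, and take $i=p^{k-1}$. The class $t_i$ is killed by $p^{k-1}$, and hence so is $t_it_{n-i}$. The latter lies in a cyclic group of order $p^k$, so it equals $pt$ for some $t$. Write $\epsilon^*t=r\gamma_n$. By \eqref{eq:yoneda},
\[ pr\equiv\binom{p^k}{p^{k-1}}\pmod{p^k}. \]
This binomial coefficient is not divisible by $p^2$. Since $k\geq2$, it follows that $r$ is prime to $p$. So $\gamma_n$ lies in the image of $\epsilon^*$, and the induction is complete.

Now let $N$ be the cone of $\epsilon\colon P\to\Z$. We have shown that both sides of \eqref{eq:adjunction} are acyclic. The homology groups of $N\lot\Z$ are finitely generated, by Theorem \ref{thm:HML} and the description of $K$. By universal coefficients they therefore vanish. Since $N$ is bounded below, Lemma \ref{lem:hurewicz} shows that $N$ is acyclic.
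\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $A$ is free with basis $B$. The functor $P\otimes_\Lambda-$ preserves quasi-isomorphisms, since $P$ is semifree. By Lemma \ref{lem:linear}, the map $\bigoplus_BP\to C(A)$ is a quasi-isomorphism. It respects augmentations, so this case follows from Proposition \ref{prop:Z}.

For general $A$, choose a simplicial resolution $A_\bullet\to A$ by free abelian groups. Each $A_\bullet^r\to A^r$ is a weak equivalence of simplicial sets, so $\Z[A_\bullet^r]$ is a resolution of $\Z[A^r]$. By Lemma \ref{lem:faces}, $C_m$ is a finite sum of natural summands of functors $\Z[(-)^r]$. Hence $C_m(A_\bullet)$ is a resolution of $C_m(A)$. Consider the commutative square
\[
\begin{tikzcd}
\Tot C(A_\bullet)\arrow[r]\arrow[d] & C(A)\arrow[d,"\epsilon"]\\
A_\bullet\arrow[r] & A.
\end{tikzcd}
\]
The bicomplex $C(A_\bullet)$ lies in the first quadrant. So the top arrow is a quasi-isomorphism by what we have just shown, and the left arrow is one by the free case. The bottom arrow is a quasi-isomorphism by the choice of $A_\bullet$. Therefore $\epsilon$ is a quasi-isomorphism.
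\end{proof}

\section{The Breen--Deligne resolution}

The terms of $C(A)$ are built from summands of the groups $\Z[A^r]$. In this section we fill in the complementary summands, and then record some further properties of $C$.

By Lemma \ref{lem:faces}, $\Z[A^{2^n}]$ is the direct sum of $\Z\cdot[0]$ and one copy of $L_{|f|}(A)$ for each word $f\in\{0,1,*\}^n$. Every word can be written uniquely as $0^mf'$, where the word $f'$ does not begin with $0$.

\begin{defn}\label{def:free}
For $n\geq1$, define $\Z[A^{2^n}]\to\Z[A^{2^{n-1}}]$ on summands as follows.
\begin{enumerate}
\item For $m,j\geq0$, identify the summand indexed by $0^m*^j$ with $e_mL_j(A)$. On these summands, use $D$.
\item Suppose that $f'$ is not of the form $*^j$. Send the summand indexed by $0^mf'$ identically to the one indexed by $0^{m-1}f'$ if $m$ is odd, and to zero if $m$ is even.
\item Send $[0]$ to $-[0]$ if $n$ is odd, and to zero if $n$ is even.
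\end{enumerate}
\end{defn}

\begin{cor}\label{cor:free}
These maps, together with the augmentation $[a]\mapsto a$, form a Breen--Deligne resolution with $n$th term $\Z[A^{2^n}]$. Its first differential is $[a,b]\mapsto[a+b]-[a]-[b]$.
\end{cor}

\begin{proof}
The summands in (1) form the complex $C(A)$. Those in (2) and (3) form a direct sum of cones of isomorphisms. So exactness follows from Theorem \ref{thm:main}.

In degree one, the summands indexed by $0$ and $1$ are sent to zero. The component of $[a,b]$ indexed by $*$ is sent to $[a+b]-[a]-[b]+[0]$, and its constant component is sent to $-[0]$.
\end{proof}

Since sheafification is exact, the same formulas resolve any abelian sheaf on any site. Applications such as those in \cite{Scholze} also use the fact that the resolution is additive up to natural homotopy. For $C$, this homotopy has a short formula.

\begin{cor}
The map $H\colon C(A^2)\to C(A)$ given by $H(e_mq)=(-1)^me_m\,h(q)$ satisfies
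\[ DH+HD=C(\mathrm{pr}_0+\mathrm{pr}_1)-C(\mathrm{pr}_0)-C(\mathrm{pr}_1). \]
\end{cor}

\begin{proof}
Apply $P\otimes_\Lambda-$ to the $\Lambda$-linear homotopy of Lemma \ref{lem:linear}.
\end{proof}

At a single prime, the integers $\kappa_{n,p}$ can be removed from the formulas.

\begin{cor}
Fix a prime $p$. In the definition of $D$, replace every $a_n$ by $\theta_n(x_p)$, replace $b_1$ by $[p]-p[1]$, and replace $b_n$ by $0$ for $n\geq2$. After tensoring with $\Z_{(p)}$, the resulting complex is a resolution of $A\otimes\Z_{(p)}$.
\end{cor}

\begin{proof}
Call the new operators $d_a'$, $\beta'$, and $D'$. By Example \ref{ex:xp} and Proposition \ref{prop:quadratic}, the new coefficients satisfy the identity of Lemma \ref{lem:ab}. So Lemma \ref{lem:square} holds for the new operators.

By the definition of $\kappa_{i,\ell}$, the difference $a_i-\theta_i(x_p)$ is divisible by $i$ in $\Lambda\otimes\Z_{(p)}$. We may therefore define
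\[ \mu=\sum_{i\geq1}\frac{a_i-\theta_i(x_p)}i\,\partial^{[i-1]}, \]
and then $\mu\partial=d_a'-d_a$. We also have $\beta-\mu d_a=d_a'\mu+\beta'$, since both sides become $-d_a'd_a$ when composed with $\partial$. These two equations say that the automorphism $(z,z')\mapsto(z+\mu z',z')$ carries $D$ to $D'$. It is the identity in degree zero, so the result follows from Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
Dividing $P$ by the contractible subcomplex of Example \ref{ex:low} leaves one generator in each of the degrees $0,3,4,5,\dots$. No semifree resolution of $\Z$ over $\Lambda$ has fewer. Indeed, for $n\geq2$, the torsion group $\Tor^\Lambda_{2n-1}(\Z,\Z)\cong\Z/n$ requires generators in degrees $2n-1$ and $2n$. We do not claim that the exponents $2^n$ in Corollary \ref{cor:free} are the smallest possible.
\end{rmk}

\appendix

\section{Proof of Proposition \ref{prop:nonzero}}\label{app}

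Fix a prime $p$, and let $G=\Z/p$. We will construct a homomorphism $\Lambda_{2p-1}\to\Z$ that vanishes on cycles and whose value on $\theta_p(x_p)$ is prime to $p$.

The groups $\Z[G^m]$, for $m\geq0$, have a product given by concatenation and reindexing maps given by $w^*g=g\circ w$. With the differential $\sum_i(-1)^{i-1}\iota_i^*$, they form an acyclic complex $\Z[G^\bullet]$. It is the augmented chain complex of the contractible simplicial set $EG$, shifted up by one. The group $G$ acts by simultaneous translation, and the action on $G^m$ is free for $m\geq1$.

\begin{lem}\label{lem:Phi}
There are homomorphisms $\Phi\colon\Lambda_m\to\Z[G^m]^G$ which preserve products and reindexing and satisfy
\[ \Phi(x_p)=(p^{p-1}-1)\sum_{g\in G}(g). \]
\end{lem}

\begin{proof}
Regard an $m$-cube $c$ in $\Z$ as an element of the free abelian group on $2^{\underline m}$. Its $p$th tensor power, with factors indexed by $G$, is a $G$-invariant element of the free abelian group on
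\[ (2^{\underline m})^G=(2^G)^m. \]
The linear extension of $[c]\mapsto c^{\otimes p}$ preserves products and reindexing. It carries $\pi_{i,\nu}$ to the projection onto the span of the tuples whose $i$th entry is the constant function $\nu$. So it sends $\Lambda_m$ into $\Z[Y^m]^G$, where $Y\subset2^G$ is the set of nonconstant functions.

Since $p$ is prime, $G$ acts freely on $Y$. Choose an equivariant map $Y\to G$, and apply it to each entry to obtain $\Phi$.

By invariance, $\Phi(x_p)=\lambda\sum_g(g)$ for some integer $\lambda$. In degree zero, $\Phi[c]=c^p$. Applying $d$ gives $\lambda p=\Phi([p]-p[1])=p^p-p$.
\end{proof}

For $g\in G$, let $\{g\}\in\{0,\dots,p-1\}$ be its least residue. The function
\[ \omega(g_0,g_1,g_2)=\frac{\{g_1-g_0\}+\{g_2-g_1\}-\{g_2-g_0\}}p \]
is an invariant cocycle on $EG$, since $p\omega$ is a coboundary. It takes the values $0$ and $1$, and
\begin{equation}\label{eq:carry}
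\omega(g_0,g_1,g_2)=1\quad\Longleftrightarrow\quad0<\{g_0-g_1\}\leq\{g_2-g_1\}.
\end{equation}
For $n\geq2$, its $(n-1)$st cup power is the invariant cocycle
\[ \Omega_n(g_0,\dots,g_{2n-2})=\prod_{j=1}^{n-1}\omega(g_{2j-2},g_{2j-1},g_{2j}). \]
We regard $\Omega_n$ as a homomorphism $\Z[G^{2n-1}]\to\Z$. It vanishes on cycles because $\Z[G^\bullet]$ is acyclic. By \eqref{eq:carry}, it also vanishes on every tuple with two equal adjacent entries.

For $g\in G^n$, let $\theta_n(g)\in\Z[G^{2n-1}]$ be obtained by replacing each word $w$ of $\theta_n$ with the tuple $g\circ w$.

\begin{lem}\label{lem:count}
For $n\geq2$,
\[ \sum_{g\in G^n}\Omega_n\bigl(\theta_n(g)\bigr)=p\prod_{k=1}^{n-1}(kp-1). \]
\end{lem}

\begin{proof}
Words with two equal adjacent letters contribute nothing, and the derivations $R_k$ take such words to sums of such words. We may therefore omit the term $y_i^3$ from $R_k(y_i)$. What remains of $\theta_n$ is a sum of words $w$ indexed by sequences of $n-1$ choices. We start from $y_1$, and at step $k$ we replace one occurrence of some letter $y_i$ by $y_iy_{k+1}y_i$.

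Each such word lists the vertices met on a walk around a plane tree with vertex set $\underline n$ and root $1$. Step $k$ attaches a leaf $k+1$ to the vertex $i$ at the chosen visit. Number the positions in $w$ from $0$ to $2n-2$. A vertex of even depth then occurs only in even positions, and a vertex of odd depth only in odd positions. Let $o(w)$ be the number of vertices of odd depth.

Regard $g\in G^n$ as a labelling of the vertices. The product $\Omega_n(g\circ w)$ has one factor for each visit to a vertex $v$ of odd depth. If $v$ has parent $v_0$ and children $v_1,\dots,v_r$ in order, then its factors are the values of $\omega$ on the labels of
\[ (v_0,v,v_1),\quad(v_1,v,v_2),\quad\dots,\quad(v_r,v,v_0). \]
When $r=0$, this is the single triple $(v_0,v,v_0)$. By \eqref{eq:carry}, these factors all equal $1$ exactly when
\[ 0<\{g_{v_0}-g_v\}\leq\{g_{v_1}-g_v\}\leq\dots\leq\{g_{v_r}-g_v\}\leq\{g_{v_0}-g_v\}. \]
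This says that the neighbors of $v$ all have the same label, and that this label differs from $g_v$.

The tree is connected. So $\Omega_n(g\circ w)=1$ exactly when all vertices of even depth have a common label and no vertex of odd depth has that label. Otherwise $\Omega_n(g\circ w)=0$. Hence
\[ \sum_{g\in G^n}\Omega_n(g\circ w)=p\,(p-1)^{o(w)}. \]

Before step $k$, the word has $k$ even positions and $k-1$ odd positions. Choosing an even position raises $o$ by one, and choosing an odd position leaves it unchanged. So step $k$ multiplies $\sum_w(p-1)^{o(w)}$ by
\[ k(p-1)+(k-1)=kp-1. \]
Before the first step, this sum is $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
The group $G$ acts freely on $G^{2p-1}$, so $\Omega_p$ takes values divisible by $p$ on invariant chains. We may therefore define
\[ \chi=\tfrac1p\,\Omega_p\Phi\colon\Lambda_{2p-1}\to\Z. \]
Since $\Phi$ is a chain map, $\chi$ vanishes on cycles. By Lemma \ref{lem:Phi},
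\[ \Phi\bigl(\theta_p(x_p)\bigr)=(p^{p-1}-1)^p\sum_{g\in G^p}\theta_p(g). \]
Lemma \ref{lem:count} then gives
\[ \chi\bigl(\theta_p(x_p)\bigr)=(p^{p-1}-1)^p\prod_{k=1}^{p-1}(kp-1), \]
which is prime to $p$.

Suppose that $\zeta_p=dq$ for some $q\in\Lambda_{2p-1}$. Then $\theta_p(x_p)-pq$ is a cycle, so $\chi(\theta_p(x_p))=p\,\chi(q)$. This is a contradiction, so the class of $\zeta_p$ is not zero. Since $p\zeta_p=d\theta_p(x_p)$, the class has order $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJORT} K.~Bauer, B.~Johnson, C.~Osborne, E.~Riehl, and A.~Tebbe, \emph{Directional derivatives and higher order chain rules for abelian functor calculus}, Topology Appl. \textbf{235} (2018).

\bibitem{BF} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004).

\bibitem{BBM} P.~Berthelot, L.~Breen, and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

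\bibitem{BCS} A.~J. Blumberg, R.~L. Cohen, and C.~Schlichtkrull, \emph{Topological Hochschild homology of Thom spectra and the free loop space}, Geom. Topol. \textbf{14} (2010).

\bibitem{Bokstedt} M.~B\"okstedt, \emph{The topological Hochschild homology of $\Z$ and $\Z/p$}, preprint, Universit\"at Bielefeld, 1985.

\bibitem{Breen} L.~Breen, \emph{Extensions of abelian sheaves and Eilenberg--MacLane algebras}, Invent. Math. \textbf{9} (1969).

\bibitem{CT} J.~Commelin and A.~Topaz, \emph{Abstraction boundaries and spec driven development in pure mathematics}, Bull. Amer. Math. Soc. \textbf{61} (2024).

\bibitem{DT} A.~Djament and A.~Touz\'e, \emph{Homological finiteness of functors on an additive category and applications}, arXiv:2111.09717.

\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{Homology theories for multiplicative systems}, Trans. Amer. Math. Soc. \textbf{71} (1951).

\bibitem{FP} V.~Franjou and T.~Pirashvili, \emph{On the Mac Lane cohomology for the ring of integers}, Topology \textbf{37} (1998).

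\bibitem{GV} M.~Gerstenhaber and A.~A. Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Internat. Math. Res. Notices (1995).

\bibitem{JM:Linearization} B.~Johnson and R.~McCarthy, \emph{Linearization, Dold--Puppe stabilization, and Mac Lane's $Q$-construction}, Trans. Amer. Math. Soc. \textbf{350} (1998).

\bibitem{JM:Deriving} B.~Johnson and R.~McCarthy, \emph{Deriving calculus with cotriples}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem{KN} A.~Krause and T.~Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, Compos. Math. \textbf{158} (2022).

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, second edition, Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem{MacLane} S.~Mac Lane, \emph{Homologie des anneaux et des modules}, Colloque de topologie alg\'ebrique (Louvain, 1956), 1957.

\bibitem{MS} J.~E. McClure and J.~H. Smith, \emph{Multivariable cochain operations and little $n$-cubes}, J. Amer. Math. Soc. \textbf{16} (2003).

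\bibitem{PW} T.~Pirashvili and F.~Waldhausen, \emph{Mac Lane homology and topological Hochschild homology}, J. Pure Appl. Algebra \textbf{82} (1992).

\bibitem{RR} G.~Ribeiro and Z.~Rosengarten, \emph{Extensions of abelian schemes and the additive group}, arXiv:2506.17393.

\bibitem{Scholze} P.~Scholze, \emph{Lectures on condensed mathematics}, arXiv:2605.03658.

\end{thebibliography}

\end{document}
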